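\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Set}{\textsc{SET}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{The convergent case of unlabelled Gibbs partitions and the fragment of random unlabelled graphs}}
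\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the unlabelled Gibbs partitions for which the remainder outside the largest component converges in distribution, and give sharp sufficient conditions that reach into the critical regime. This strengthens a theorem of Stufler. We then show that convergence holds for uniform unlabelled graphs from every proper addable minor-closed class, including planar graphs. This answers a question of McDiarmid. The conjectured extension to all block-stable classes of exponential growth is shown to be false.
\end{abstract}

\section{Introduction}

Many combinatorial objects split into components, and it is a classical problem to describe how a large random object shares its size among them. In the Gibbs partition model of Pitman~\cite{Pit}, each component carries a weighted inner structure and the set of components carries a weighted outer structure. For labelled objects the possible regimes are well charted. In the convergent case, a giant component leaves behind a remainder with a finite limit law. Stufler~\cite{Sconv} established this for subcritical composition schemes with subexponential inner weights. Critical schemes with regularly varying weights were treated in~\cite{Sphase}, building on Bloznelis~\cite{Blo}, and by Baeriswyl and Stufler~\cite{BS}.

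Less is known for objects considered up to symmetry. The convergent case for multisets was studied by Mutafchiev~\cite{Mut}, by Bell, Bender, Cameron and Richmond~\cite{BBCR}, and by Barbour and Granovsky~\cite{BG}. Panagiotou and Ramzews~\cite{PR} treat multisets with a prescribed number of components. The general unlabelled model is due to Stufler~\cite{S}. He proved that the remainder converges in total variation to a Boltzmann distributed object under two hypotheses. The inner generating series has to be subexponential, and the outer cycle index sum has to converge beyond the relevant point in all of its variables at once.

Our first aim is to determine what is really needed. We show that the remainder converges if and only if the inner series is subexponential and the number of components is stochastically bounded. The second hypothesis of~\cite{S} may be replaced by an exponential moment for the number of components of a Boltzmann object. For regularly varying inner weights a polynomial tail bound suffices. Both conditions are sharp. We also cover critical schemes whose inner weights are not regularly varying.

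Our second aim is to settle the problem that motivated~\cite{S}. McDiarmid~\cite{M08,M09} proved that the small components of a uniform labelled graph from an addable minor-closed class converge in distribution, and asked about unlabelled graphs. The answer is known to be positive for subcritical classes, such as outerplanar and series-parallel graphs~\cite{DFKKR,Sblock}. Such results rest on asymptotic enumeration, which has recently been achieved for unlabelled cubic planar graphs~\cite{Scubic} but is not available for unlabelled planar graphs. We give a positive answer, with a rate of convergence, for every addable hereditary class with strongly sublinear separators. The key step is that a graph with few vertex orbits contains two large identical parts, and is therefore exponentially rare.

For labelled graphs, convergence holds in all block-stable classes whose generating series has a positive radius of convergence~\cite{Sconv}. Stufler~\cite[Sec.~1]{Sblock} conjectured the same for unlabelled graphs. We give a counterexample, so our structural assumptions cannot simply be dropped.

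\subsection*{Plan of the paper}
Section~\ref{sec:prel} collects notation and background. Section~\ref{sec:main} states the results on Gibbs partitions and Section~\ref{sec:graphs} those on graphs. All proofs of these results are in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$. Sequences are extended by zero to negative indices, $p*q$ is their convolution, and inequalities between sequences are meant termwise. The letter $C$ denotes constants that may change from line to line. Random variables $X_n\ge 0$ are \emph{stochastically bounded} if $\lim_{K\to\infty}\limsup_n\PP(X_n>K)=0$. The total variation distance is denoted by $\dtv$.

\subsection{Weighted species and composite structures}
We follow~\cite{Joy,BLL} and the notation of~\cite{S}. A weighted species $\cF^\omega$ provides a finite set of objects on each finite set of atoms, with non-negative weights $\omega$ that are invariant under relabelling. The size $|F|$ of an object is its number of atoms. We let $\sU(\cF)$ denote the set of unlabelled objects, that is, isomorphism classes, and $\sU_n(\cF)$ those of size $n$. The ordinary generating series and the cycle index sum are
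\[
\tilde\cF^\omega(z)=\sum_{F\in\sU(\cF)}\omega(F)z^{|F|},\qquad
Z_{\cF^\omega}(z_1,z_2,\dots)=\sum_{k\ge0}\sum_{(F,\sigma)}\frac{\omega(F)}{k!}\prod_{\tau}z_{|\tau|}.
\]
Here $F$ ranges over the objects on $[k]$, $\sigma$ over the automorphisms of $F$, and $\tau$ over the cycles of $\sigma$. An object of the derived species $\cF'$ is an $\cF$-object in which one atom is a placeholder $*$.

Let $\cG^\nu$ be a weighted species without objects of size zero. An $\cF\circ\cG$-object $S$ is an $\cF$-object whose atoms are filled with $\cG$-objects, called its \emph{components}. Its size $|S|$ is the sum of their sizes, and $c(S)$ denotes their number. Its weight $\mu(S)$ is the $\omega$-weight of the outer object times the $\nu$-weights of the components. The substitution formula~\cite[Ch.~2.3]{BLL} gives, for each $k$,
\begin{equation}
\label{eq:polya}
\sum_{S\in\sU(\cF\circ\cG),\ c(S)=k}\mu(S)z^{|S|}=\sum_{(F,\sigma)}\frac{\omega(F)}{k!}\prod_\tau\tilde\cG^{\nu^{|\tau|}}(z^{|\tau|}),
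\end{equation}
with indices as above and $\nu^i(G)=\nu(G)^i$. The species $\Set$ has a single object of weight $1$ on each set, and $\sU(\Set\circ\cG)$ consists of the finite multisets of unlabelled $\cG$-objects.

\subsection{Subexponential sequences}

\begin{definition}
A series $g(z)=\sum_n g_nz^n$ with non-negative coefficients and radius of convergence $0<\rho<\infty$ belongs to $\sS_d$ if it is supported on the multiples of $d$ and, along these multiples,
\[
g_n/g_{n+d}\to\rho^d,\qquad (g*g)_n/g_n\to2g(\rho)<\infty .
\]
\end{definition}

If $g_n\rho^n=\ell(n)n^{-\beta}$ with $\beta>1$ and $\ell$ slowly varying, then $g(z)\in\sS_1$; see~\cite{FKZ}. We also need the following standard facts.

\begin{lemma}
\label{le:sub}
Let $p=(p_n)$ be non-negative and summable with $p_{n-1}/p_n\to1$. For an integer $L\ge1$ write $\bar p_n=p_n\one_{n>L}$.
\begin{enumerate}
\item For each $\eta>0$ there is a $C$ such that $1\le Ce^{\eta n}p_n$ and $p_{n-j}\le Ce^{\eta j}p_n$ for all large $n$ and all $j\ge0$.
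\item We have $\sum p_nz^n\in\sS_1$ if and only if $\lim_{L\to\infty}\limsup_n(\bar p*\bar p)_n/p_n=0$.
\item In that case $(p^{*k})_n=O(p_n)$ for each $k\ge 1$. Moreover, for each $\epsilon>0$ and all sufficiently large $L$, we have $\bar p^{*m}\le\epsilon^{m-1}\bar p$ for all $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from $p_{n-1}\le e^\eta p_n$ for large $n$. For part 2, the terms of $(p*p)_n$ with an index at most $L$ sum to $(2\sum_{i\le L}p_i+o(1))p_n$. The quantity $(\bar p*\bar p)_n$ is non-increasing in $L$ and vanishes for $n\le2L$. Hence $\bar p*\bar p\le\epsilon\bar p$ for large $L$, and both claims of part 3 follow by induction.
\end{proof}

\subsection{Classes of graphs}
Graphs are finite and simple, and a \emph{leaf} is a vertex of degree one. We let $\orb(G)$ denote the number of orbits of $\Aut(G)$ on the vertices of $G$. A class of graphs is closed under isomorphism and is assumed to contain the one-vertex graph. It is \emph{hereditary} if it is closed under taking induced subgraphs. It is \emph{addable} if a graph belongs to it exactly when all its components do, and it is closed under adding an edge between two different components. It is \emph{block-stable} if a graph belongs to it exactly when all its blocks do.

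Let $0<a<1$. A class has \emph{$a$-separators} if there is a $C_0$ such that the vertex set of each of its $N$-vertex graphs can be written as $V_1\cup V_2$ with
\begin{equation}
\label{eq:sep}
|V_1\cap V_2|\le C_0N^a,\qquad |V_1\setminus V_2|,\ |V_2\setminus V_1|\le 2N/3,
\end{equation}
and with no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. By the theorem of Alon, Seymour and Thomas~\cite{AST}, every proper minor-closed class has $\frac12$-separators.

\section{Convergence of the remainder}
\label{sec:main}

Let $\cF^\omega$ and $\cG^\nu$ be as above, and set
\[
g_n=[z^n]\tilde\cG^\nu(z),\qquad s_n=\sum_{S\in\sU_n(\cF\circ\cG)}\mu(S),\qquad d=\gcd\{n\mid g_n>0\}.
\]
We assume that $\tilde\cG^\nu(z)$ has radius of convergence $0<\rho<\infty$. To exclude a trivial case, we also assume that some $\cF$-object with at least two atoms has positive weight. Throughout, $n$ is a multiple of $d$.

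If $s_n>0$, let $\mS_n$ be drawn from $\sU_n(\cF\circ\cG)$ with probability proportional to its weight. Replacing a uniformly chosen largest component by the placeholder yields the \emph{remainder} $\mR_n\in\sU(\cF'\circ\cG)$. Set
\[
\Theta=\sum_{R\in\sU(\cF'\circ\cG)}\mu(R)\rho^{|R|}.
\]
When $\Theta<\infty$, let $\mR$ have the Boltzmann distribution $\PP(\mR=R)=\mu(R)\rho^{|R|}/\Theta$. Theorem 3.1 of~\cite{S} states that $\dtv(\mR_n,\mR)\to0$ if $\tilde\cG^\nu(z)\in\sS_d$ and, for some $\epsilon>0$,
\begin{equation}
\label{eq:old}
Z_{\cF^\omega}\big(\tilde\cG^\nu(\rho)+\epsilon,\ \tilde\cG^{\nu^2}((\rho+\epsilon)^2),\ \tilde\cG^{\nu^3}((\rho+\epsilon)^3),\dots\big)<\infty .
\end{equation}
The following criterion requires neither hypothesis.

\begin{theorem}
\label{te:iff}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item We have $s_n>0$ for all large $n$, and $\mR_n$ converges in distribution to some random element of $\sU(\cF'\circ\cG)$.
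\item The series $\tilde\cG^\nu(z)$ belongs to $\sS_d$, and $c(\mS_n)$ is stochastically bounded.
\end{enumerate}
If they hold, then $\Theta<\infty$, $s_n\sim\Theta g_n$, and $\dtv(\mR_n,\mR)\to0$.
\end{theorem}

To verify (ii) it suffices to control the single sequence
\[
v_k=\sum_{S\in\sU(\cF\circ\cG),\ c(S)=k}\mu(S)\rho^{|S|}=[t^k]\,Z_{\cF^\omega}\big(t\tilde\cG^\nu(\rho),\,t^2\tilde\cG^{\nu^2}(\rho^2),\dots\big).
\]
Up to normalization, this is the law of the number of components of a Boltzmann object.

\begin{theorem}
\label{te:suff}
There is a constant $\lambda>0$, depending only on $\cG^\nu$, such that each of the following conditions implies the statements of Theorem~\ref{te:iff}.
\begin{enumerate}[(a)]
\item $\tilde\cG^\nu(z)\in\sS_d$, and $\sum_kv_kt^k<\infty$ for some $t>1$.
\item $z\frac{\mathrm d}{\mathrm dz}\tilde\cG^\nu(z)\in\sS_d$, and $\sum_{k\ge n/\lambda}kv_k=o(ng_n\rho^n)$.
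\item $g_n\rho^n=\ell(n)n^{-\beta}$ with $\beta>1$ and $\ell$ slowly varying, and $\sum_{k\ge n}v_k=o(g_n\rho^n)$.
\end{enumerate}
\end{theorem}

Since $t^i\tilde\cG^{\nu^i}(\rho^i)\le\tilde\cG^{\nu^i}((t\rho)^i)$ for $t>1$, the hypotheses of~\cite{S} imply (a). The converse fails. For example, multisets over a species with one object of weight $e^{-\sqrt m}$ in each size $m$ satisfy (a), while $\tilde\cG^{\nu^2}((\rho+\epsilon)^2)=\infty$ for all $\epsilon>0$. Conditions (b) and (c) allow critical schemes, in which $(v_k)$ has no exponential moment. Condition (b) is modelled on the condition of Denisov, Foss and Korshunov~\cite{DFK} for tails of randomly stopped sums.

For weighted multisets the answer is completely explicit. In the unweighted case, this link between subexponentiality and limit laws goes back to~\cite{BBCR}.

\begin{corollary}
\label{co:set}
For $\cF^\omega=\Set$, the statements of Theorem~\ref{te:iff} hold if and only if $\tilde\cG^\nu(z)\in\sS_d$ and $\nu(G)\rho^{|G|}<1$ for all $G\in\sU(\cG)$.
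\end{corollary}

If $\cF$ has no non-trivial symmetries and $(v_k)$ is regularly varying, then the labelled results~\cite{Sphase,BS} apply and may require less than (c). For general outer species, however, (a) and (c) are sharp in the following sense.

\begin{proposition}
\label{pr:sharp}
\begin{enumerate}
\item Every summable non-negative sequence without an exponential moment is the sequence $(v_k)$ of a model with $\tilde\cG^\nu(z)\in\sS_1$ in which $\mR_n$ does not converge.
\item For each $\beta>1$ there is a model with $g_n=n^{-\beta}$ and $\sum_{k\ge n}v_k=O(n^{-\beta})$ in which $\mR_n$ does not converge.
\end{enumerate}
\end{proposition}

\section{Random unlabelled graphs}
\label{sec:graphs}

Let $\cA$ be an addable class and $\cG$ the class of its connected graphs, so that $\cA=\Set\circ\cG$ with all weights equal to $1$. Then $s_n$ and $g_n$ count the unlabelled graphs and the unlabelled connected graphs in $\cA$ with $n$ vertices. The graph $\mS_n$ is uniform on $\sU_n(\cA)$, and $\mR_n$ is its \emph{fragment}, obtained by deleting a largest component. The candidate for the limit is given by
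\[
\PP(\mR=R)=\rho^{|R|}/\tilde\cA(\rho),\qquad R\in\sU(\cA),
\]
where the empty graph is included.

\begin{theorem}
\label{te:graphs}
Let $\cA$ be addable and hereditary with $a$-separators, and set $\theta_n=n^{-(1-a)/2}\sqrt{\log n}$. Then $0<\rho<1$, $\tilde\cG(z)\in\sS_1$, $\tilde\cA(\rho)<\infty$, and
\[
\dtv(\mR_n,\mR)=O(\theta_n),\qquad \frac{g_n}{s_n}=\frac1{\tilde\cA(\rho)}+O(\theta_n),\qquad\frac{g_{n-1}}{g_n}=\rho+O(\theta_n).
\]
Moreover, $\sup_n\EE|\mR_n|<\infty$, and a uniform element of $\sU_n(\cG)$ has on average at least a constant times $n$ vertex orbits.
\end{theorem}

The theorem applies with $\theta_n=n^{-1/4}\sqrt{\log n}$ to every proper addable minor-closed class. Examples are planar graphs, graphs of treewidth at most $k\ge1$, and graphs without a $K_k$-minor for $k\ge3$. For these classes it also confirms McDiarmid's conjecture that the expected size of the fragment is bounded~\cite[Conj.~3]{M20}. We do not prove that conjecture for all addable classes, and we do not obtain an asymptotic formula for $g_n$.

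The next result disproves the conjecture from~\cite[Sec.~1]{Sblock} mentioned in the introduction.

\begin{proposition}
\label{pr:counter}
There is an addable block-stable class with $\rho>0$ for which $\mR_n$ does not converge in distribution.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

\subsection{Gibbs partitions}

Objects of weight zero play no role. Measuring sizes in units of $d$, we may therefore assume $d=1$. Fix an $\cF$-object $F_0$ with $k_0\ge2$ atoms and a $\cG$-object $G_0$, both of positive weight. When $\tilde\cG^\nu(\rho)<\infty$ we write
\[
w(G)=\nu(G)\rho^{|G|}/\tilde\cG^\nu(\rho),\qquad p_n=g_n\rho^n/\tilde\cG^\nu(\rho).
\]
A component of size greater than $n/2$ is preserved by all isomorphisms. So for $|R|<n/2$, filling the placeholder is a weight-preserving bijection from $\{R\}\times\sU_{n-|R|}(\cG)$ to the structures of size $n$ with remainder $R$. Thus
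\begin{equation}
\label{eq:exact}
\PP(\mR_n=R)=\mu(R)\,g_{n-|R|}/s_n,\qquad |R|<n/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{te:iff}]
Suppose that (i) holds. Then $|\mR_n|$ is stochastically bounded, and so is $c(\mS_n)\le|\mR_n|+1$. By~\eqref{eq:exact}, the limit $y_r=\lim_ng_{n-r}/s_n$ exists whenever $r$ is the size of an $\cF'\circ\cG$-object of positive weight, and $y_{r_0}>0$ for some such $r_0$. In particular $g_n>0$ for all large $n$.

Fill the atoms of $F_0$ with the placeholder, $k_0-2$ copies of $G_0$, and one arbitrary $\cG$-object. This shows that $y_r$ exists for all large $r$, and that $\Theta<\infty$ implies $\tilde\cG^\nu(\rho)<\infty$. For large $r$ the ratio $g_{n-r}/g_{n-r_0}$ converges, and by the ratio test its limit is $\rho^{r-r_0}$. Comparing $r$ with $r+1$ gives $g_{n-1}/g_n\to\rho$. Hence $g_n/s_n$ tends to some $y>0$, and $\PP(\mR_n=R)\to y\mu(R)\rho^{|R|}$ for every $R$. These limits sum to $1$, so $\Theta=1/y<\infty$. Scheff\'e's lemma gives $\dtv(\mR_n,\mR)\to0$.

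Next let $L\ge|G_0|$. Fill the atoms of $F_0$ with $k_0-2$ copies of $G_0$ and two objects larger than $L$ of total size $m$. The result has size $n=m+(k_0-2)|G_0|$, has a remainder larger than $L$, and arises from at most two ordered pairs of objects. Therefore
\[
\sum_{L<x<m-L}g_xg_{m-x}\le Cs_n\PP(|\mR_n|>L),
\]
with $C$ independent of $L$. As $s_n=O(g_m)$, Lemma~\ref{le:sub} yields $\tilde\cG^\nu(z)\in\sS_1$. This proves (ii) and the final assertions.

Conversely, suppose that (ii) holds. Filling all but one atom of $F_0$ with $G_0$ shows that $g_n=O(s_n)$. Given $\epsilon>0$, choose $L$ as in Lemma~\ref{le:sub}. Consider the structures of size $n$ with exactly $k$ components, two of which are larger than $L$. Their total weight, multiplied by $\rho^n$, is at most
\[
C_k(\bar p*\bar p*p^{*(k-2)})_n\le C_k\epsilon\,(p^{*(k-1)})_n,
\]
where $C_k$ does not depend on $\epsilon$ or $L$. Hence $\limsup_n\PP(c(\mS_n)\le K,\ |\mR_n|>KL)\le C_K'\epsilon$ for each $K$. It follows that $|\mR_n|$ is stochastically bounded.

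Along any subsequence on which the bounded sequence $g_n/s_n$ has a limit $y$, Equation~\eqref{eq:exact} gives $\PP(\mR_n=R)\to y\mu(R)\rho^{|R|}$. There are only finitely many $R$ of each size, so these limits sum to $1$. Thus $y=1/\Theta>0$ for every such subsequence, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:suff}]
In each case $\tilde\cG^\nu(z)\in\sS_1$. For (b) this follows from Lemma~\ref{le:sub}, because $q_n=np_n$ satisfies $p_xp_{n-x}/p_n\le2q_xq_{n-x}/q_n$. It remains to show that $c(\mS_n)$ is stochastically bounded.

As in the P\'olya--Boltzmann sampler of~\cite{BFKV}, attach to the cycles $\tau$ of a permutation $\sigma$ of $[k]$ independent random variables with
\[
\PP(X_\tau=m)=\sum_{|G|=m}w(G)^{|\tau|}\Big/\sum_Gw(G)^{|\tau|}.
\]
Set $T_\sigma=\sum_\tau|\tau|X_\tau$ and $U_k(n)=\max_\sigma\PP(T_\sigma=n)$. Equation~\eqref{eq:polya} implies
\[
\rho^ns_n\PP(c(\mS_n)=k)\le v_kU_k(n).
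\]
Since $g_n=O(s_n)$, it suffices to prove
\begin{equation}
\label{eq:goal}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{p_n}\sum_{k>K}v_kU_k(n)=0.
\end{equation}

Let $w_0=w(G_0)\le 1$. Take $L$ so large that $\bar p*\bar p\le w_0^2\bar p$ and $0<p_m\le w_0/2$ for $m>L$. For a cycle of length $i\ge2$ and $m>L$ we obtain
\begin{equation}
\label{eq:cycle}
\PP(X_\tau=m)\le(p_m/w_0)^i\le w_0^{-i}(\bar p^{*i})_{im}\le w_0^{i-2}p_{im}\le p_{im}.
\end{equation}
For a fixed point, $X_\tau$ has law $p$. So the variables $Y_\tau=|\tau|X_\tau\one_{X_\tau>L}$ satisfy
\begin{equation}
\label{eq:dom}
\PP(Y_\tau=y)\le\bar p_y\quad(y\ge1),\qquad 0\le T_\sigma-\sum_\tau Y_\tau\le Lk .
\end{equation}
This estimate replaces the assumption on the higher cycle variables in~\eqref{eq:old}.

\medskip
\emph{Case (a).} Choose $0<\epsilon<t-1$, enlarge $L$ so that $\bar p*\bar p\le\epsilon\bar p$, and choose $\eta>0$ with $(1+\epsilon)e^{\eta L}\le t$. We distinguish according to the set of cycles with $Y_\tau>0$. By~\eqref{eq:dom} and Lemma~\ref{le:sub}, for large $n$ and all $k$,
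\[
U_k(n)\le\one_{n\le Lk}+\sum_{m\ge1}\binom km\epsilon^{m-1}\max_{0\le j\le Lk}p_{n-j}\le C(1+\epsilon)^ke^{\eta Lk}p_n\le Ct^kp_n .
\]
This implies~\eqref{eq:goal}.

\medskip
\emph{Case (b).} Enlarge $L$ so that $\bar q*\bar q\le\bar q/2$, and set $\lambda=2L$. Fix a permutation $\sigma$ of $[k]$. For a set $I$ of its cycles put $T_I=\sum_{\tau\in I}|\tau|X_\tau$, and let $u_n=\max_I\PP(T_I=n)$. If $n\ge\lambda k$, then $\sum_{\tau\in I}Y_\tau\ge n/2$ on the event $T_I=n$. Hence
\[
\frac n2\,\PP(T_I=n)\le\sum_{\tau\in I}\sum_{y\ge1}y\,\PP(Y_\tau=y)\,\PP(T_{I\setminus\{\tau\}}=n-y)\le k\,(\bar q*u)_n .
\]
In particular $u\le\chi+\bar q*u$, where $\chi$ is the indicator of $[0,\lambda k)$. Iterating gives $\bar q*u\le\sum_{m\ge1}\bar q^{*m}*\chi\le2\bar q*\chi$. Substituting this into the last display yields
\[
U_k(n)\le\one_{n<\lambda k}+\frac{4k}n\sum_{0\le j<\lambda k}q_{n-j}.
\]
With $\varphi_K(j)=\sum_{k>\max(K,j/\lambda)}kv_k$ we arrive at
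\[
\sum_{k>K}v_kU_k(n)\le\frac\lambda n\varphi_0(n)+\frac4n(\varphi_K*q)_n .
\]
By assumption $\varphi_0(j)=o(q_j)$, so the first term is $o(p_n)$. Also $\varphi_K\le\varphi_0$, and $\varphi_K(j)\to0$ as $K\to\infty$ for each $j$. So there are $\delta_K\to0$ with $\varphi_K(j)\le\delta_K(q_j+\one_{j\le L})$ for all $j\ge 0$. The second term is therefore at most $C\delta_Kp_n$ for large $n$, and~\eqref{eq:goal} follows.

\medskip
\emph{Case (c).} Let $V(x)=\sum_{k\ge x}v_k$. For $\beta>2$, Karamata's theorem gives
\[
\sum_{k\ge n}kv_k=nV(n)+\sum_{j>n}V(j)=o(np_n),
\]
and (b) holds for every $\lambda$. So let $\alpha=\beta-1\in(0,1]$. Note that $\sum_kk^xv_k<\infty$ for all $x<\beta$.

Suppose that $\sigma$ has $f\le k$ fixed points. Write $T_\sigma=\Sigma_f+T'$, where $\Sigma_f$ is their contribution, a sum of $f$ independent variables with law $p$. Then
\[
\PP(T_\sigma=n)\le\PP(T'>n/2)+\max_{n/2\le m\le n}\PP(\Sigma_f=m).
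\]

Choose $\beta<r<2\beta-1$. For a cycle of length $i\ge2$, the first inequality of~\eqref{eq:cycle} gives
\[
\EE[Y_\tau^r]\le i^r2^{2-i}w_0^{-2}\sum_mm^rp_m^2\le C .
\]
So for a small $\eta>0$ and $k\le\eta n$, the event $T'>n/2$ forces $\sum_{|\tau|\ge2}(Y_\tau-\EE Y_\tau)>n/4$. By the Marcinkiewicz--Zygmund inequality, the $r$-th absolute moment of this sum is at most $Ck^{\max(1,r/2)}$. As $\max(1,r/2)<\beta$, the term $\PP(T'>n/2)$ contributes at most $V(\eta n)+Cn^{-r}=o(p_n)$ to $\sum_kv_kU_k(n)$.

Fix a small $\epsilon>0$, and first let $1\le f\le n^{\alpha-\epsilon}$. The probability that $\Sigma_f=m$ and some summand exceeds $\epsilon n/6$ is at most $Cfp_n$. The summands that are at most $\epsilon n/6$ have total expectation at most $f\sum_{j\le n}jp_j\le n^{1-\epsilon+o(1)}$. Chernoff's inequality states that a sum of independent variables in $[0,B]$ with total expectation $E$ is at least $x$ with probability at most $(eE/x)^{x/B}$. So these summands add up to $n/2$ or more with probability at most $n^{-3+o(1)}=o(p_n)$. Thus $\PP(\Sigma_f=m)\le Ckp_n$, which contributes at most $Cp_n\sum_{k>K}kv_k$.

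Finally let $f>n^{\alpha-\epsilon}$. The law $p$ has span $1$ and lies in the domain of attraction of an $\alpha$-stable law. Gnedenko's local limit theorem~\cite[Thm.~4.2.1]{IL} therefore gives $\max_m\PP(\Sigma_f=m)\le f^{-1/\alpha+o(1)}$. This case contributes at most
\[
V(n^{\alpha-\epsilon})\,n^{-(\alpha-\epsilon)/\alpha+o(1)}\le n^{-(\alpha-\epsilon)(\beta+1/\alpha)+o(1)}.
\]
Since $\alpha(\beta+1/\alpha)=\beta+\alpha^2$, this is $o(p_n)$ for small $\epsilon$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:set}]
We have $\sum_kv_kt^k=\prod_G(1-t\nu(G)\rho^{|G|})^{-1}$, and $\Theta$ is the value of this series at $t=1$. So $\Theta<\infty$ forces $\nu(G)\rho^{|G|}<1$ for all $G$. Conversely, if these numbers are summable and less than $1$, then the product converges for some $t>1$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
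For part 1, let $V(n)=\sum_{k\ge n}v_k$. There is a sequence $n_j\to\infty$ with $0\le-\log V(n_j)=o(n_j)$. Taking a least concave majorant, we find a non-negative concave function $\phi(x)=o(x)$ on $[0,\infty)$ with $V(n_j)\ge e^{-\phi(n_j)}$. Let $\cG^\nu$ have one object in each size $n\ge1$, with weight $g_n$ proportional to $n^{-2}e^{-\phi(n)}$ and $\sum g_n=1$. The function $\phi$ is non-decreasing and subadditive, and its increments tend to zero. Hence $\rho=1$, and $\tilde\cG^\nu(z)\in\sS_1$ by Lemma~\ref{le:sub}.

Let $\cF^\omega$ consist of the linear orders, with weight $v_k$ in size $k$. If $\mR_n$ converged, then $s_n=O(g_n)$, and so
\[
V(n)\le\sum_{m\ge n}s_m=O(e^{-\phi(n)}/n).
\]
This fails along $(n_j)$.

For part 2, let $\cG^\nu$ have one object of weight $m^{-\beta}$ in each size $m\ge 1$. Let $\cF^\omega$ consist of the sets whose size $k$ is a power of two, with weight $k^{-\beta}$. For such $k$ we have $v_k\le k^{-\beta}\prod_{m\ge2}(1-m^{-\beta})^{-1}$, which gives the tail bound. If $n$ is a power of two, then the structure with $n$ components has weight $g_n$. So $s_n=O(g_n)$ and the stochastic boundedness of $c(\mS_n)$ cannot both hold.
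\end{proof}

\subsection{Counting graphs with separators}

In this subsection and the next, $\cA$ is as in Theorem~\ref{te:graphs}, and
\[
\psi(n)=n^a\log n,\qquad b=1+2/(1-a).
\]
Let $r_n=\sum_{G\in\sU_n(\cG)}\orb(G)$ be the number of unlabelled rooted connected graphs with $n$ vertices. Then
\begin{equation}
\label{eq:rooted}
g_n\le r_n\le ng_n,\qquad g_n\le s_n\le r_{n+1},\qquad\sum_{1\le k\le n/2}r_kr_{n-k}\le r_n .
\end{equation}
For $s_n\le r_{n+1}$, join a new root to one vertex of each component. For the last inequality, join the roots of two graphs of sizes $k\le n-k$ by an edge, and keep the first root. The second graph is recovered as the unique component with at least $n/2$ vertices that remains after deleting the root. Similar arguments appear in~\cite{DVW,MSW,M20}.

For $h\in\{2,3,\dots\}\cup\{\infty\}$, call a vertex \emph{$h$-heavy} if it is adjacent to at least $h$ leaves. Let $\kappa_h(G)$ be the number of such vertices, and set
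\[
W_n^h=\sum_{G\in\sU_n(\cA)}e^{-\kappa_h(G)},\qquad\text{so that } W_n^\infty=s_n .
\]
The next lemma uses approximate submultiplicativity, in the spirit of Hammersley and Welsh~\cite{HW}. The finiteness of $\gamma$ for minor-closed classes is known~\cite{AFS}; see also~\cite{BBK}.

\begin{lemma}
\label{le:growth}
The limit $\gamma=\lim r_n^{1/n}$ exists, $1<\gamma<\infty$, and $\rho=1/\gamma$. Moreover:
\begin{enumerate}
\item We have $s_n\le\gamma^{n+1}$ for all $n\ge0$, and $\sum_{n\ge1}r_n\rho^n\le2$.
\item There are $B$ and $n_0$, depending only on $\cA$, with the following property for all $h$, all $\epsilon\ge0$ and all $n\ge n_0$. If
\[
\rho^mW_m^h\le e^{-\epsilon m-B\psi(m)}
\]
for all $m\in[n/3,n]$, then the same holds for all $m\ge n/3$.
\item We have $g_n\rho^n\ge e^{-C\psi(n)}$ for all $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split a graph $G\in\sU_N(\cA)$ as in~\eqref{eq:sep}. Put $G_i=G[V_i]$, $n_i=|V_i|$ and $t=|V_1\cap V_2|$. For large $N$,
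\begin{equation}
\label{eq:sizes}
N/3\le n_1,n_2<N,\qquad N\le n_1+n_2\le N+C_0N^a .
\end{equation}
As $(1/3)^a+(2/3)^a>1$, there is a $\xi>0$ such that~\eqref{eq:sizes} implies $\psi(n_1)+\psi(n_2)\ge(1+\xi)\psi(N)$ for large $N$.

The graph $G$ is determined up to isomorphism by $G_1$, $G_2$ and a list of $t$ vertices in each. A heavy vertex of $G_i$ is heavy in $G$ unless one of its leaves in $G_i$ lies in $V_1\cap V_2$, and at most $t$ vertices belong to both graphs. Hence $\kappa_h(G)\ge\kappa_h(G_1)+\kappa_h(G_2)-3t$. It follows that, uniformly in $h$,
\begin{equation}
\label{eq:glue}
W_N^h\le N^2(e^3N^2)^{C_0N^a}\max W_{n_1}^hW_{n_2}^h\le e^{C_1\psi(N)}\max W_{n_1}^hW_{n_2}^h,
\end{equation}
where the maximum is over all pairs satisfying~\eqref{eq:sizes}.

Take $n_0$ so large that these estimates, as well as $\psi(N)<N$ and $C_0N^a\le\xi\psi(N)/2$, hold for $N\ge n_0/3$. Choose $B'\ge2C_1/\xi$ such that $\log s_N\le B'(N-\psi(N))$ for $N\in[n_0/3,n_0]$. By~\eqref{eq:glue} and induction, this bound holds for all larger $N$.

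By~\eqref{eq:rooted}, the sequence $(r_n)$ is supermultiplicative, and $r_3\ge2$. Fekete's lemma gives $\gamma=\sup r_n^{1/n}\in(1,\infty)$. Then~\eqref{eq:rooted} yields $\rho=1/\gamma$ and $s_n\le\gamma^{n+1}$. It also yields $r(z)^2\le2r(z)$ for $r(z)=\sum_{n\ge1} r_nz^n$ and $0<z<\rho$. This proves part 1.

For part 2, let $N>n$ and suppose that the bound holds on $[n/3,N)$. By~\eqref{eq:glue},
\[
\rho^NW_N^h\le\gamma^{C_0N^a}\exp\big(C_1\psi(N)-\epsilon N-B(1+\xi)\psi(N)\big).
\]
This completes the induction if $B$ is large enough.

For part 3, note that every interval $[n/3,n]$ with $n\ge n_0$ contains an $m$ with $\rho^ms_m\ge e^{-B\psi(m)}$. Otherwise part 2 would apply with $h=\infty$ and some $\epsilon>0$, contradicting $s_m^{1/m}\to\gamma$. Use this for $n-1$, together with $s_m\le r_{m+1}$. For each $n>n_0$ we get an $m\in[n/3,n]$ with $\rho^mr_m\ge\rho e^{-B\psi(n)}$. With $r_0=1$, it follows that
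\[
\rho^nr_n\ge\rho e^{-B\psi(n)}\rho^{n-m}r_{n-m},\qquad n-m\le2n/3 .
\]
Iterating gives $\rho^nr_n\ge e^{-C\psi(n)}$, and $g_n\ge r_n/n$.
\end{proof}

The following estimate is the main new ingredient.

\begin{lemma}
\label{le:orbits}
At most $\gamma^{3n/4+o(n)}$ graphs $G\in\sU_n(\cA)$ satisfy $\orb(G)\le n/(\log n)^b$.
\end{lemma}

\begin{proof}
Let $G$ be such a graph and $K=(\log n)^{b-1}$. As in~\cite{LT}, repeatedly delete a separator $V_1\cap V_2$ from a component with more than $K$ vertices, until no such component is left. For each $j\ge0$, the treated components with size in $((3/2)^jK,(3/2)^{j+1}K]$ are disjoint. Their separators contain at most $C_0n((3/2)^jK)^{a-1}$ vertices in total. So the set $D$ of deleted vertices satisfies
\[
|D|=O(nK^{a-1})=O(n/\log^2n).
\]
We call the components of $G-D$ \emph{pieces}.

A uniform random automorphism maps a vertex $v$ to a uniform element of its orbit $O_v$. The expected number of vertices outside $D$ that are mapped into their own piece is thus at most
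\[
\sum_vK/|O_v|=K\orb(G)\le n/\log n .
\]
Hence there is an automorphism $\sigma$ such that $v$ and $\sigma(v)$ lie in two different pieces for all but $o(n)$ vertices $v$. Colour the pieces red or blue, independently and uniformly. Comparing with the expectation, we see that for some colouring the set
\[
X=\{v\mid v\text{ is red and }\sigma(v)\text{ is blue}\}
\]
has at least $n/4-o(n)$ elements. The set $Y=\sigma(X)$ is blue. So $X$ and $Y$ are disjoint, and no edge joins them.

Let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$. If $u$ is adjacent to $v\in X$ and $u,\sigma(u)\notin D$, then $u$ is red and $\sigma(u)$ is blue, so $u\in X$. Therefore $\partial X\subset D\cup\sigma^{-1}(D)$, and $t=|\partial X|\le2|D|$. Both $\partial X$ and $\partial Y=\sigma(\partial X)$ are disjoint from $X\cup Y$.

It follows that $G$ is obtained from $G-(X\cup Y)$ by gluing on two copies of the same graph $G[X\cup\partial X]$, one along $\partial X$ and one along $\partial Y$. The gluing is specified by three lists of $t$ vertices. Given $|X|$ and $t$, the number of possible graphs $G$ is therefore at most
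\[
s_{n-2|X|}\,s_{|X|+t}\,n^{3t}\le\gamma^{n-|X|+t+2}n^{3t}\le\gamma^{3n/4+o(n)} .
\]
There are at most $(n+1)^2$ choices for $|X|$ and $t$.
\end{proof}

We now show that typical graphs have linearly many heavy vertices. The counting step is the pendant appearance argument of McDiarmid, Steger and Welsh~\cite{MSW}, applied to orbits at one fixed scale.

\begin{lemma}
\label{le:heavy}
Let $h$ be a sufficiently large integer and $\zeta=\rho^hh^{-b-1}$. For all large $N$, at most $\gamma^Ne^{-\zeta N/4}$ graphs $G\in\sU_N(\cA)$ satisfy $\kappa_h(G)\le\zeta N/4$.
\end{lemma}

\begin{proof}
Put $n=\lceil\gamma^{(b-1)h}\rceil$. For $m\in[n/3,n]$ set
\[
M=\lceil m/(\log m)^b\rceil,\qquad k=\lfloor M\rho^h/(2e)\rfloor .
\]
As $h\to\infty$, we have uniformly in $m$ that $\log m$ is of order $h$, and
\[
\zeta m\to\infty,\qquad \frac k{\zeta m}\to\infty,\qquad\frac{\psi(m)}m=O(h\rho^{2h})=o(\zeta).
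\]

Let $\mathscr B$ be the set of graphs $G\in\sU_m(\cA)$ with $\orb(G)\ge M$ and $\kappa_h(G)\le\zeta m$. Choose $G\in\mathscr B$ and $k$ of its orbits, and attach $h$ new leaves to one vertex of each chosen orbit. The result lies in $\sU_{m+hk}(\cA)$ and has at most $\zeta m+k$ heavy vertices. If we know which of these were used, then deleting $h$ leaves at each of them recovers $G$ and the chosen orbits. Hence
\[
|\mathscr B|\binom Mk\le2^{\zeta m+k}\gamma^{m+hk+1}.
\]
Since $\binom Mk\ge(M/k)^k\ge(2e\gamma^h)^k$, we get $|\mathscr B|\le\gamma^{m+1}2^{\zeta m}e^{-k}\le\gamma^{m+1}e^{-\zeta m}$.

The graphs outside $\mathscr B$ are either counted by Lemma~\ref{le:orbits} or satisfy $\kappa_h>\zeta m$. So for large $h$,
\[
\rho^mW_m^h\le\gamma^{-m/4+o(m)}+2\gamma e^{-\zeta m}\le e^{-\zeta m/2-B\psi(m)} .
\]
Part 2 of Lemma~\ref{le:growth} extends this to $W_N^h\le\gamma^Ne^{-\zeta N/2}$ for all $N\ge n$. Each graph with $\kappa_h\le\zeta N/4$ contributes at least $e^{-\zeta N/4}$ to $W_N^h$, and the claim follows.
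\end{proof}

\subsection{The fragment of a random graph}

Bender, Canfield and Richmond~\cite{BCR} proved ratio limits for labelled graphs by using the smoothing effect of pendant trees. We use the leaves at the fixed points of a random automorphism for the same purpose.

\begin{proof}[Proof of Theorem~\ref{te:graphs}]
Fix $h$ as in Lemma~\ref{le:heavy}, and so large that $e^2\rho^{2h-4}\le\zeta/16\le 1$.

\medskip
\emph{A Boltzmann graph with an automorphism.} Let $H$ range over representatives of $\sU(\cG)$. For $x\colon V(H)\to\{0,1,\dots\}$, let $H(x)$ be obtained by attaching $\max(0,2-\deg_Hv)+x(v)$ new leaves to each vertex $v$. Deleting all leaves of $H(x)$ gives back $H$. So each graph of $\sU(\cG)$ with at least three vertices equals $H(x)$ for a unique $H$ and a unique $\Aut(H)$-orbit of functions $x$.

Draw a triple $(H,\sigma,x)$ with $\sigma\in\Aut(H)$ and $x\circ\sigma=x$, with probability proportional to $\rho^{|H(x)|}/|\Aut(H)|$. Set $\mC=H(x)$. By the orbit--stabilizer theorem, each unlabelled graph $G$ with at least three vertices receives total weight $\rho^{|G|}$. By Lemma~\ref{le:growth}, the sum $\Lambda$ of all weights is finite, and for $n\ge3$
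\begin{equation}
\label{eq:lower}
\PP(|\mC|=n)=g_n\rho^n/\Lambda\ge e^{-C\psi(n)} .
\end{equation}
Given $(H,\sigma)$, the values $x_\tau$ of $x$ on the cycles $\tau$ of $\sigma$ are independent, with $\PP(x_\tau\ge j\mid H,\sigma)=\rho^{j|\tau|}$. Given $(H,x)$, the permutation $\sigma$ is uniform on the group induced by $\Aut(\mC)$ on $V(H)$.

\medskip
\emph{Fixed points.} Let $f$ be the number of fixed points of $\sigma$. All heavy vertices $v$ of $\mC$ lie in $H$ and satisfy $x(v)\ge h-2$. Let $Z$ be the number of those that $\sigma$ moves. If $|H|\le n$, then
\[
\EE[e^Z\mid H,\sigma]\le\prod_{|\tau|\ge2}\big(1+(e\rho^{h-2})^{|\tau|}\big)\le\exp(ne^2\rho^{2h-4})\le e^{\zeta n/16}.
\]
Set $\delta=\zeta/8$. Since $f\ge\kappa_h(\mC)-Z$, Lemma~\ref{le:heavy} and Markov's inequality give, for large $n$,
\begin{equation}
\label{eq:fix}
\PP(|\mC|=n,\ f<\delta n)\le\Lambda^{-1}e^{-\zeta n/4}+e^{-\zeta n/16}.
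\end{equation}
This is negligible compared with~\eqref{eq:lower}. By Burnside's lemma $\EE[f\mid H,x]\le\orb(\mC)$, so for large $n$
\begin{equation}
\label{eq:linear}
r_n/g_n=\EE[\orb(\mC)\mid|\mC|=n]\ge\delta n/2 .
\end{equation}
This is the assertion on orbits.

\medskip
\emph{The ratio limit.} Let $Q$ be the sum of $x(v)$ over the fixed points of $\sigma$, and let $J=|\mC|-Q$. Given $f=i\ge1$ and $J$, the variable $Q$ is a sum of $i$ independent geometric variables. Its law is
\[
\pi_i(k)=\binom{k+i-1}k\rho^k(1-\rho)^i .
\]
For a constant $A$, call a pair $(i,k)$ \emph{typical} if
\[
\delta n\le i\le n,\qquad|k-i\rho/(1-\rho)|\le An\theta_n .
\]
We have $n\theta_n^2=\psi(n)$. By Chernoff's inequality, the probability that $1\le f\le n$ and $|Q-f\rho/(1-\rho)|>An\theta_n$ is at most $2e^{-\eta A^2\psi(n)}$ for large $n$, where $\eta>0$ depends only on $\rho$. In view of~\eqref{eq:lower} and~\eqref{eq:fix}, we may therefore fix $A$ so large that
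\[
\PP\big((f,Q)\text{ is typical}\ \big|\ |\mC|=n\big)=1-O(\theta_n).
\]
The identity $\pi_i(k+1)/\pi_i(k)=\rho(k+i)/(k+1)$ shows that $\pi_i(k\pm1)=(1+O(\theta_n))\pi_i(k)$, uniformly over typical pairs. Hence
\[
\PP(|\mC|=n\pm1)\ge\sum_{(i,k)\text{ typical}}\PP(f=i,\,J=n-k)\,\pi_i(k\pm1)\ge(1-O(\theta_n))\,\PP(|\mC|=n).
\]
This holds for both signs and all large $n$, so
\begin{equation}
\label{eq:ratio}
g_{n-1}/g_n=\rho+O(\theta_n).
\end{equation}

\medskip
\emph{Subexponentiality.} By~\eqref{eq:linear} we have $kg_k\le Cr_k$ for all $k\ge1$. With~\eqref{eq:rooted} this gives
\begin{equation}
\label{eq:moment}
\sum_{1\le k\le n/2}kg_kg_{n-k}\le\frac Cn\sum_{1\le k\le n/2}r_kr_{n-k}\le\frac{Cr_n}n\le Cg_n .
\end{equation}
So $\sum_{L<k<n-L}g_kg_{n-k}\le Cg_n/L$, and $\tilde\cG(z)\in\sS_1$ by Lemma~\ref{le:sub}. As $\rho<1$, Corollary~\ref{co:set} applies. It yields $\tilde\cA(\rho)<\infty$, $s_n\sim\tilde\cA(\rho)g_n$ and $\dtv(\mR_n,\mR)\to0$.

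\medskip
\emph{The expected size of the fragment.} Each component of $\mR_n$ has at most $n/2$ vertices. Exactly $s_{n-ik}$ graphs of $\sU_n(\cA)$ have at least $i$ components isomorphic to a given connected graph in $\cA$ of size $k$. Thus
\[
\EE|\mR_n|\le\sum_{1\le k\le n/2}kg_k\sum_{i\ge1}\frac{s_{n-ik}}{s_n}.
\]
The terms with $i=1$ have a bounded sum by~\eqref{eq:moment}. Choose $\eta>0$ with $\rho e^{2\eta}<1$. Lemma~\ref{le:sub} gives $s_{n-j}\le C(\rho e^\eta)^js_n$. As $g_k\le\rho^{-k}$, the terms with $i\ge2$ sum to at most $C\sum_kk(\rho e^{2\eta})^k<\infty$. So $\sup_n\EE|\mR_n|<\infty$, and $\EE|\mR|<\infty$ by Fatou's lemma.

\medskip
\emph{The rate of convergence.} By Markov's inequality, $|\mR_n|$ and $|\mR|$ exceed $1/\theta_n$ with probability $O(\theta_n)$. Uniformly for $|R|\le1/\theta_n$, Equations~\eqref{eq:exact} and~\eqref{eq:ratio} give
\[
\PP(\mR_n=R)=\frac{g_n\tilde\cA(\rho)}{s_n}\,\PP(\mR=R)\,\big(1+O(|R|\theta_n)\big).
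\]
Summing over these $R$ shows that $g_n\tilde\cA(\rho)/s_n=1+O(\theta_n)$. Substituting this back, we obtain
\[
|\PP(\mR_n=R)-\PP(\mR=R)|\le C(1+|R|)\,\theta_n\,\PP(\mR=R)
\]
in the same range. Hence $\dtv(\mR_n,\mR)=O(\theta_n)$.
\end{proof}

The counterexample uses blocks with few orbits, which Lemma~\ref{le:orbits} shows to be rare in the classes of Theorem~\ref{te:graphs}.

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
Let $m\ge20$ be a multiple of $10$ and $n_m=m^2/10$. Given a connected graph on $[m]$, replace each vertex by a \emph{cluster} of $m/10$ independent vertices and each edge by a complete bipartite graph. The result is $2$-connected, has $n_m$ vertices, and contains the original graph as an induced subgraph. For large $m$ this produces at least $2^{\binom{m-1}2}n_m^{-m}\ge10^{n_m}$ non-isomorphic graphs. Select a family $\mathscr B_m$ of $10^{n_m-m}$ of them.

For a set $I$ of such large $m$, let $\cA_I$ consist of the graphs whose blocks are single vertices, single edges, or members of $\bigcup_{m\in I}\mathscr B_m$. This class is addable and block-stable.

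Give each unlabelled rooted connected graph in $\cA_I$ the weight $z^j$, where $j$ is its number of non-root vertices. Let $A_N$ be the total weight of those with $j\le N$. Let $Y_N$ be the total weight of those with $1\le j\le N$ whose root lies in a single block. Every rooted graph is a multiset of graphs of the latter kind, so $A_N\le1/(1-Y_N)$ if $Y_N<1$.

Now consider a graph of the latter kind whose root block lies in $\mathscr B_m$. It is determined by this block, the cluster of the root, and for each cluster the multiset of non-trivial rooted graphs attached to its non-root vertices. Hence, if $A_N<2$,
\[
Y_{N+1}\le zA_N+\sum_{m\in I}10^{n_m-m}\,m\,z^{n_m-1}(2-A_N)^{-m}.
\]
If $Y_N\le1/4$, then $A_N\le4/3$. For $z=1/10$ the right-hand side is then at most
\[
\frac2{15}+10\sum_{m\ge20}m\Big(\frac3{20}\Big)^m<\frac14 .
\]
By induction from $Y_0=0$ we get $A_N\le4/3$ for all $N$. So $\rho\ge1/10$ for every $I$. If $I$ is finite, the same argument works for some $z>1/10$. In that case $\cA_I$ has $O(\gamma_I^n)$ unlabelled connected graphs of size $n$, for some $\gamma_I<10$.

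Finally, choose $I=\{m_1<m_2<\dots\}$ recursively. For $m=m_j$, graphs with $n_m-1$ vertices can only use the families $\mathscr B_{m_1},\dots,\mathscr B_{m_{j-1}}$, whereas $g_{n_m}\ge10^{n_m-\sqrt{10n_m}}$. So taking $m_j$ large enough ensures $g_{n_m}\ge j\,g_{n_m-1}$. Then $d=1$ and $g_n/g_{n-1}$ is unbounded, so $\tilde\cG(z)\notin\sS_1$. By Theorem~\ref{te:iff}, $\mR_n$ does not converge in distribution.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AST} {\sc N.~Alon, P.~Seymour, and R.~Thomas}, {\em A separator theorem for nonplanar graphs}, J. Amer. Math. Soc., 3 (1990), pp.~801--808.

\bibitem{AFS} {\sc O.~Amini, F.~V. Fomin, and S.~Saurabh}, {\em Counting subgraphs via homomorphisms}, SIAM J. Discrete Math., 26 (2012), pp.~695--717.

\bibitem{BS} {\sc F.~Baeriswyl and B.~Stufler}, {\em The critical Cauchy boundary for Gibbs partitions}, arXiv:2611.05285.

\bibitem{BG} {\sc A.~D. Barbour and B.~L. Granovsky}, {\em Random combinatorial structures: the convergent case}, J. Combin. Theory Ser. A, 109 (2005), pp.~203--220.

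\bibitem{BBCR} {\sc J.~P. Bell, E.~A. Bender, P.~J. Cameron, and L.~B. Richmond}, {\em Asymptotics for the probability of connectedness and the distribution of number of components}, Electron. J. Combin., 7 (2000), R33.

\bibitem{BCR} {\sc E.~A. Bender, E.~R. Canfield, and L.~B. Richmond}, {\em Coefficients of functional compositions often grow smoothly}, Electron. J. Combin., 15 (2008), R21.

\bibitem{BLL} {\sc F.~Bergeron, G.~Labelle, and P.~Leroux}, {\em Combinatorial species and tree-like structures}, Cambridge University Press, 1998.

\bibitem{BBK} {\sc D.~K. Blandford, G.~E. Blelloch, and I.~A. Kash}, {\em Compact representations of separable graphs}, in Proc. 14th ACM--SIAM Symposium on Discrete Algorithms, 2003, pp.~679--688.

\bibitem{Blo} {\sc M.~Bloznelis}, {\em Local probabilities of randomly stopped sums of power law lattice random variables}, arXiv:1801.01035.

\bibitem{BFKV} {\sc M.~Bodirsky, \'E.~Fusy, M.~Kang, and S.~Vigerske}, {\em Boltzmann samplers, P\'olya theory, and cycle pointing}, SIAM J. Comput., 40 (2011), pp.~721--769.

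\bibitem{DVW} {\sc A.~Denise, M.~Vasconcellos, and D.~J.~A. Welsh}, {\em The random planar graph}, Congr. Numer., 113 (1996), pp.~61--79.

\bibitem{DFK} {\sc D.~Denisov, S.~Foss, and D.~Korshunov}, {\em Asymptotics of randomly stopped sums in the presence of heavy tails}, Bernoulli, 16 (2010), pp.~971--994.

\bibitem{DFKKR} {\sc M.~Drmota, \'E.~Fusy, M.~Kang, V.~Kraus, and J.~Ru\'e}, {\em Asymptotic study of subcritical graph classes}, SIAM J. Discrete Math., 25 (2011), pp.~1615--1651.

\bibitem{FKZ} {\sc S.~Foss, D.~Korshunov, and S.~Zachary}, {\em An introduction to heavy-tailed and subexponential distributions}, second ed., Springer, 2013.

\bibitem{HW} {\sc J.~M. Hammersley and D.~J.~A. Welsh}, {\em Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. Oxford, 13 (1962), pp.~108--110.

\bibitem{IL} {\sc I.~A. Ibragimov and Yu.~V. Linnik}, {\em Independent and stationary sequences of random variables}, Wolters-Noordhoff, 1971.

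\bibitem{Joy} {\sc A.~Joyal}, {\em Une th\'eorie combinatoire des s\'eries formelles}, Adv. in Math., 42 (1981), pp.~1--82.

\bibitem{LT} {\sc R.~J. Lipton and R.~E. Tarjan}, {\em Applications of a planar separator theorem}, SIAM J. Comput., 9 (1980), pp.~615--627.

\bibitem{M08} {\sc C.~McDiarmid}, {\em Random graphs on surfaces}, J. Combin. Theory Ser. B, 98 (2008), pp.~778--797.

\bibitem{M09} {\sc C.~McDiarmid}, {\em Random graphs from a minor-closed class}, Combin. Probab. Comput., 18 (2009), pp.~583--599.

\bibitem{M20} {\sc C.~McDiarmid}, {\em Connectivity for an unlabelled bridge-addable graph class}, arXiv:2001.05256.

\bibitem{MSW} {\sc C.~McDiarmid, A.~Steger, and D.~J.~A. Welsh}, {\em Random planar graphs}, J. Combin. Theory Ser. B, 93 (2005), pp.~187--206.

\bibitem{Mut} {\sc L.~Mutafchiev}, {\em The largest tree in certain models of random forests}, Random Structures Algorithms, 13 (1998), pp.~211--228.

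\bibitem{PR} {\sc K.~Panagiotou and L.~Ramzews}, {\em Asymptotic enumeration and limit laws for multisets: the subexponential case}, arXiv:2007.08274.

\bibitem{Pit} {\sc J.~Pitman}, {\em Combinatorial stochastic processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{S} {\sc B.~Stufler}, {\em Unlabelled Gibbs partitions}, arXiv:1610.01401.

\bibitem{Sconv} {\sc B.~Stufler}, {\em Gibbs partitions: the convergent case}, Random Structures Algorithms, 53 (2018), pp.~537--558.

\bibitem{Sblock} {\sc B.~Stufler}, {\em Asymptotic properties of random unlabelled block-weighted graphs}, arXiv:1712.01301.

\bibitem{Sphase} {\sc B.~Stufler}, {\em Gibbs partitions: a comprehensive phase diagram}, arXiv:2204.06982.

\bibitem{Scubic} {\sc B.~Stufler}, {\em Asymptotic enumeration of unlabelled cubic planar graphs}, arXiv:2606.17992.

\end{thebibliography}
\end{document}
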